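\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\divisor}{div}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Curves of genus eight with automorphisms]
{The maximum number of points on a curve of genus eight with automorphisms
over the field of four elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howe proved that the largest number of rational points on a curve of genus $8$
over $\BF_4$ is $22$ or $23$. We show that a curve with $23$ points has no
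nontrivial automorphisms, even over the algebraic closure, so that the maximum
among curves with automorphisms is exactly $22$. Our main tool is a lower bound
for the degree of the polarization that a Jacobian induces on an abelian
subvariety. The case of curves without automorphisms remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $N_q(g)$ be the largest number of rational points on a smooth, projective,
geometrically irreducible curve of genus $g$ over $\BF_q$. The known bounds for
small $q$ and $g$ are collected in~\cite{manypoints}. The upper bounds come
largely from the methods of Serre and Oesterl\'e~\cite{Serre} and their
refinements by Howe and Lauter~\cite{HL03,HL12}. Many of the lower bounds come
from Galois covers, built by Kummer theory, Artin--Schreier theory, or class
field theory.

For $q=4$ the first unknown value occurs in genus $8$. Howe~\cite{Howe} proved
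that $22\le N_4(8)\le 23$, and reported that the methods of~\cite{HL12} leave
$98$ possible isogeny classes for the Jacobian of a curve with $23$ points. We
know of no later improvement. In this paper we close the gap for all curves that
have an automorphism.

\begin{theorem}\label{T:intro}
A genus-$8$ curve over $\BF_4$ that has a nontrivial automorphism over
$\overline{\BF}_4$ has at most $22$ rational points, and this bound is attained.
\end{theorem}

In particular, no nontrivial Galois cover of any curve, and no twist of such a
cover, can raise the lower bound for $N_4(8)$.

The proof uses an obstruction that is valid over every field. If $A$ is an
abelian subvariety of a principally polarized variety, we let $\chi(A)$ be the
square root of the degree of the polarization induced on $A$.

\begin{theorem}\label{T:chi}
Let $A$ be an abelian subvariety of dimension $d\ge2$ of the Jacobian of a curve
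of genus $g$. If the kernel of the induced polarization has exponent $\chi(A)$,
as happens when $\chi(A)$ is squarefree, then $\chi(A)\ge g+1-d$.
\end{theorem}

For example, suppose the real Weil polynomial of a curve over a finite field is
a product $h_1h_2$ of factors of degree at least $2$ whose resultant $r$ is
squarefree. Serre's criterion \cite[\S II.4]{Serre} says that $|r|>1$.
Theorem~\ref{T:chi} gives $|r|>\max(\deg h_1,\deg h_2)$. For $d=2$ the theorem is
just the adjunction formula. Related genus bounds for curves in abelian
varieties are due to Debarre~\cite{Debarre}, Pareschi and Popa~\cite{PP}, and
Lombardi and Niu~\cite{LN}.

Our strategy for Theorem~\ref{T:intro} follows~\cite{Howe}: we list the possible
real Weil polynomials, discard most of them by numerical tests, and treat the
rest geometrically. An automorphism splits the polynomial into two factors that
satisfy a congruence, which makes the lists short enough to find by hand. The
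cases that survive the tests are handled with Hermitian lattices, with the
geometry of a plane cubic, and with Artin--Schreier reciprocity on a plane
quartic.

We expect that $N_4(8)=22$, but we have not been able to prove this, and the
unconditional upper bound remains $23$. For instance, nothing here excludes a
curve without automorphisms whose real Weil polynomial is
$(x^4+9x^3+26x^2+24x+1)^2$.

\section{Bounding the degree of an induced polarization}\label{S:chi}

In this section we work over an algebraically closed field. Let $(J,\theta)$ be
the Jacobian of a curve $C$ of genus $g$, let $\iota\colon A\to J$ be an abelian
subvariety of dimension $d\ge2$, and let $\hat\iota\colon J\to\widehat A$ be the
dual map. Put $\lambda=\hat\iota\iota$, $\chi=\chi(A)$ and $n=d-1$, and let
$f\colon C^{(n)}\to\widehat A$ be the Abel--Jacobi map followed by $\hat\iota$.

\begin{theorem}\label{T:conductor}
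The map $f$ is generically finite, and the divisor $f_*C^{(n)}$ defines the
polarization $\chi\lambda^{-1}$ of $\widehat A$. If $f$ is birational onto its
image, then $\chi\ge g+1-d$.
\end{theorem}

This implies Theorem~\ref{T:chi}. Indeed, if $f$ has degree $\delta$ onto its
image, then $(\chi/\delta)\lambda^{-1}$ is a homomorphism, so $\chi/\delta$ kills
$\ker\lambda$.

\begin{proof}[Proof of Theorem~\textup{\ref{T:conductor}}]
A rational divisor class $Z$ on $J$ corresponds to a symmetric rational
endomorphism $\alpha$ with $g$ real eigenvalues. By Poincar\'e's formula and the
Riemann--Roch theorem, the image $W_k$ of $C^{(k)}$ satisfies
\begin{equation}\label{E:poincare}
W_k\cdot Z^k=k!\,e_k(\alpha),
\end{equation}
where $e_k$ is the $k$th elementary symmetric function of the eigenvalues.

Let $L$ be the class on $\widehat A$ defined by $\chi\lambda^{-1}$, so that
$L^d/d!=\chi^{n}$, and let $H$ be any ample class. If $\alpha$ corresponds to
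$\hat\iota^*H$, its nonzero eigenvalues are $\chi$ times the eigenvalues of $H$
relative to $L$. Hence $f_*C^{(n)}\cdot H^n=n!\,e_n(\alpha)=L\cdot H^n$. Since
this holds for all $H$, the Hodge index theorem shows that $f_*C^{(n)}$ is
numerically equivalent to $L$. This proves the first statement.

Now suppose $f$ is birational onto its image $\Sigma$. Let $\eta$ be the class of
the idempotent $\iota\lambda^{-1}\hat\iota$, so that $\hat\iota^*L=\chi\eta$. We
also write $\eta$ and $\theta$ for their pullbacks to $C^{(n)}$, and we let $x$
be the class of $C^{(n-1)}$. The canonical class of $C^{(n)}$ is numerically
$K=\theta+(g-d)x$. Applying~\eqref{E:poincare} to the classes $\eta+s\theta$, we
find
\[
\eta^n=d!,\qquad x\cdot\eta^{n-1}=d!/2,\qquad
\theta\cdot\eta^{n-1}=(g-d+2)\,d!/2 .
\]
The dualizing sheaf of the hypersurface $\Sigma$ is $\mathcal O_\Sigma(\Sigma)$.
Therefore $\chi\eta-K$ is the class of an effective divisor (the conductor) plus
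a divisor contracted by $f$. The latter has intersection zero with $\eta^{n-1}$,
so
\[
0\le(\chi\eta-K)\cdot\eta^{n-1}=d!\,\bigl(\chi-(g+1-d)\bigr).\qedhere
\]
\end{proof}

\section{Restricting the real Weil polynomial}\label{S:weil}

From now on $C$ is a hypothetical genus-$8$ curve over $\BF_4$ with $23$ rational
points, and $J$ is its Jacobian. Until Section~\ref{S:end}, all varieties and
maps are defined over $\BF_4=\BF_2(\omega)$.

On an abelian variety $X$ let $u=F+V+2$, where $F$ and $V$ are Frobenius and
Verschiebung. Let $h_X(u)$ be the real Weil polynomial of $X$, written in the
variable $u=x+2$. Its roots $u_j$ are real and at least $-2$, and its radical
kills $X$. We put
\[
p_k=\sum u_j^k,\qquad \Omega=\sum(u_j+2)(u_j-1)^2=p_3-3p_1+2\dim X\ \ge 0 .
\]
A curve of genus $g$ has
\[
5+2g-p_1,\qquad 17+4g+4p_1-p_2,\qquad 65-16g+6p_2-p_3
\]
points over $\BF_4$, $\BF_{16}$ and $\BF_{64}$, respectively. So if $C$ has $n_2$
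places of degree $2$, then
\begin{equation}\label{E:sums}
p_1(h_J)=-2,\qquad p_2(h_J)=18-2n_2,\qquad \Omega(h_J)\le44-12n_2 .
\end{equation}
In particular $n_2\le3$. The Newton polygon of an abelian variety has integral
vertices, which gives the following condition on every $h_X$.
\begin{itemize}
\item[(N)] For $0<s<1$, the number of roots of $2$-adic valuation $s$, multiplied
by $s$, is an even integer.
\end{itemize}

The first part of the next lemma is the gluing argument of Serre and of Howe and
Lauter; see~\cite[\S3.3]{HoweSurvey}. The second part refines
\cite[Theorem~3.1]{HL12}.

\begin{lemma}\label{L:glue}
Let $X$ be principally polarized, and let $A$ and $B$ be the subvarieties given by
a factorization $h_X=h_Ah_B$ into coprime factors. Let $r$ be the radical of
$h_B$. Then $\chi(A)=\chi(B)$, and this number divides $\Res(h_A,r)$. If
$r=(u+2)r'$, then $\chi(A)^2$ divides $h_A(-2)\Res(h_A,r')^2$.
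\end{lemma}

\begin{proof}
The group scheme $A\cap B$ is the kernel of both induced polarizations, so it has
order $\chi(A)^2$. It is killed by $r(u)$, which has degree $\Res(h_A,r)^2$ on
$A$.

Since $X^{(4)}=X$, the relative Frobenius and Verschiebung for the prime $2$ both
map $X$ to $X^{(2)}$. Let $\beta$ be their sum. Then $\beta^{(2)}\beta=u+2$, so
$\beta$ has degree $|h_A(-2)|$ on $A$. Following $\beta$ by the relative
Frobenius gives $F+2$, so $\beta$ kills every abelian subvariety on which $u=-2$.
Thus $\beta\circ r'(u)$ kills $B$, and hence $A\cap B$.
\end{proof}

\begin{lemma}\label{L:inv}
\textup{(a)} If $D$ is the quotient of $C$ by an involution, then $D$ has at least
$12$ points and has genus $3$ or $4$. Its Jacobian $J_D$ embeds in $J$ and meets
the complementary subvariety in $J_D[2]$, so that $\chi(J_D)$ is $8$ or $16$.

\textup{(b)} If $A,B\subset J$ are nonzero complementary subvarieties and $A\cap B$
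is killed by $2$, then $A$ or $B$ is equal to $J_D$ for such a quotient $D$.
\end{lemma}

\begin{proof}
The curve $D$ has at least $23/2$ points, while curves of genus at most $2$ have
at most $10$. The Riemann--Hurwitz formula bounds its genus by $4$. Since $23$ is
odd the cover is ramified, so pullback embeds $J_D$ in $J$, and the induced
polarization is twice the principal one. For (b), the endomorphism that is $1$ on
$A$ and $-1$ on $B$ is an involution of the polarized Jacobian, and we apply
Torelli's theorem as in \cite[Theorem~2.2(b)]{HL12}.
\end{proof}

\begin{lemma}\label{L:min}
Let $A\subset J$ be an abelian subvariety. According as $\dim A=1,2,3,4,5,6$, we
have
\[
\chi(A)\ge 3,\ 7,\ 6,\ 5,\ 6,\ 7 .
\]
If $h_A=u$ then $\chi(A)\ge4$.
\end{lemma}

\begin{proof}
By passing to the complement we may assume $\dim A\le4$. If $A$ is an elliptic
curve, then $C$ maps to it with degree $\chi(A)$; and $A$ has at most $9$ points,
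and exactly $7$ if $h_A=u$. In the other cases, Theorem~\ref{T:chi} shows that a
counterexample would have $\chi(A)=4$ and a kernel of exponent $2$. This
contradicts Lemma~\ref{L:inv}.
\end{proof}

We need the following facts from Smyth's tables~\cite{Smyth}. A totally positive
algebraic integer $z$ of degree $d\le6$ has trace at least $2d-1$, and is a unit
if equality holds. For $d=1,\dots,5$ there are $1,1,1,2,4$ minimal polynomials
with trace $2d-1$, and for $2\le d\le5$ they all take the value $\pm1$ at $1$. We
apply this with $z=u+2$. Thus an irreducible factor other than $u+2$, of degree
at most $6$, has $p_1\ge-1$, and we call it \emph{extremal} if $p_1=-1$. The
extremal polynomials of degree at most $3$ are
\[
u+1,\qquad f_2=u^2+u-1,\qquad f_3=u^3+u^2-2u-1,
\]
and the two of degree $4$ have $p_2=9$ and $p_2=11$.

Table~\ref{Table:quartics} lists the quartics that we will meet. It is obtained
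in the usual way from Rolle's theorem: $c_1$ must make the derivative
real-rooted, and the critical values and the value at $-2$ then give an interval
for $c_0$.

\begin{table}[ht]
\caption{The quartics $u^4-p_1u^3+c_2u^2+c_1u+c_0\in\BZ[u]$ whose roots are all
real and at least $-2$, for the given $p_1$ and $c_2$. An entry $(c_1;a..b)$
means that $a\le c_0\le b$.}
\label{Table:quartics}
\centering\footnotesize
\begin{tabular}{ccl}
\toprule
$p_1$&$c_2$&$(c_1;c_0)$\\
\midrule
$0$&$0,-1$&$(0;0)$\\
&$-2$&$(\pm1;0)$, $(0;0..1)$\\
&$-3$&$(\pm2;0)$, $(\pm1;0..1)$, $(0;0..2)$\\
&$-4$&$(1;2)$, $(0;0..4)$, $(-1;0..2)$, $(-2;0..1)$, $(-3;0)$, $(-4;-1)$\\
&$-5$&$(0;4..6)$, $(-1;2..4)$, $(-2;0..3)$, $(-3;0..1)$, $(-4;0)$, $(-5;-1)$, $(-6;-2)$\\
&$-6$&$(0;8..9)$, $(-1;6..7)$, $(-2;4..5)$, $(-3;2..4)$, $(-4;0..2)$,\\
&&$(-5;-1..0)$, $(-6;-1)$, $(-7;-2)$, $(-8;-3)$\\
\midrule
$1$&$0$&$(0;0)$\\
&$-1$&$(0;0)$, $(1;0)$\\
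&$-2$&$(0;0)$, $(1;0..1)$, $(2;0)$, $(3;-1)$\\
&$-3$&$(-1;0)$, $(0;0..1)$, $(1;0..2)$, $(2;0..2)$, $(3;0)$, $(4;-1)$, $(5;-2)$\\
&$-4$&$(-2;0)$, $(-1;0..1)$, $(0;0..2)$, $(1;0..3)$, $(2;0..4)$, $(3;0..3)$, $(4;0..1)$\\
\bottomrule
\end{tabular}
\end{table}

Finally, let $C\to D$ be cyclic of prime degree $\ell$. Comparing Euler products
shows that the $L$-function of each nontrivial character satisfies
\begin{equation}\label{E:cong}
L(T)\equiv Z_D(T)\prod_{\mathfrak p\text{ ramified}}(1-T^{\deg\mathfrak p})
\end{equation}
modulo the prime above $\ell$, where $Z_D$ is the zeta function of $D$.

\section{Eliminating automorphisms of odd order}\label{S:odd}

In this section we deal with tame covers.

\begin{theorem}\label{T:odd}
The curve $C$ has no automorphism of odd prime order.
\end{theorem}

\begin{proof}
An automorphism of prime order $\ell\ge5$ fixes no rational point, since it would
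act on the tangent line by an element of order $\ell$ of $\BF_4^*$. Thus
$\ell=23$, which the Riemann--Hurwitz formula forbids.

Let $C\to D$ be cyclic of degree $3$, and let $D$ have genus $g_D$. Then $g_D\ge1$
because $23>15$. There are $10-3g_D$ geometric branch points, and the number of
rational ones is $2$ modulo $3$, so $g_D\le2$. As $D$ has at most $10$ points,
exactly two rational points $Q,Q'$ ramify and seven split. If $g_D=1$ then $D$ has
$9$ points and no place of degree $2$. So in both cases the other branch points
form a single place $R$, of degree $5$ or $2$. We can therefore write $C$ as
$z^3=f$ with $\divisor f\equiv R-Q-Q'\pmod 3$. Note that a function which is a
unit and a local cube at a rational point has the value $1$ there.

Suppose $g_D=1$. After multiplying $f$ by a cube we have
$\divisor f=R-Q-Q'-3T$ for a rational point $T$. Then $f$ has degree $5$ but takes
the value $1$ at six or more points, a contradiction.

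Suppose $g_D=2$ and $D$ has $9$ points. The hyperelliptic map
$x\colon D\to\BP^1$ has only rational points in its rational fibers, so $x(R)$ has
degree $2$. The norm of $f$ is a cube times a function of degree $2$ with divisor
$x(R)-x(Q)-x(Q')$. At least three rational fibers consist of split points, and
below each of them this function equals $1$. This is again a contradiction.

Suppose finally that $g_D=2$ and $D$ has $10$ points. Lemma~\ref{L:glue} forces
$h_D=f_2$. We have $n_2\equiv1\pmod3$, so $n_2=1$. By~\eqref{E:sums}
and~\eqref{E:cong} we can write $h_J=f_2h$ with
\[
p_1(h)=-1,\qquad p_2(h)=13,\qquad h\equiv f_2^2\,u\,(u+2)\pmod 3 .
\]
Here $f_2$ is irreducible modulo $3$.

If $u+2$ does not divide $h$, then $h$ has an extremal factor. This factor has the
value $\pm1$ at $-2$ and has $p_1=-1$, so modulo $3$ it is $f_2$ or $uf_2$. Since
$f_3(0)=-1$, it is $f_2$. Table~\ref{Table:quartics} then shows that
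$h/f_2=u^4-5u^2-2u+3$, so that $h_J=f_2^3(u^2-u-3)$. The last factor gives a surface
with $\chi\le4$, contrary to Lemma~\ref{L:min}.

So $h=(u+2)h'$ with $p_2(h')=9$. Consider the irreducible factor of $h'$ whose
constant term is divisible by $3$. It has degree $1$, $3$ or $5$. In degree $5$ the
squares of its roots would be units, by Smyth's result. In degree $3$ the
complementary factor has $p_2\ge3$, so the square of the constant term would be at
most $(6/3)^3<9$. In degree $1$, the value of $p_2$ leaves only $u$. Hence
\[
h'=u\,(u^4-u^3-4u^2+c_1u+c_0)\quad\text{with}\quad c_1\equiv c_0\equiv1\pmod3,
\]
and Table~\ref{Table:quartics} gives $c_0=1$. By Lemma~\ref{L:glue} the factor $u$
has $\chi=1$, a contradiction.
\end{proof}

\section{Listing the possible double covers}\label{S:list}

Suppose $C\to D$ is the quotient by an involution, and let $P$ be the complement
of $J_D$ in $J$, so that $h_J=h_Dh_P$. Put $\rho=u^3-u^2-5u+1$ and
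\begin{gather*}
H_1=(u+1)^3(u-1)(u^2-3)^2,\qquad H_2=(u+2)(u+1)^4(u-1)^2(u-2),\\
H_3=(u+1)^4(u-1)\rho,\qquad H_4=(u+1)^2(u^3-3u+1)^2,\\
H_5=(u+2)^2(u+1)^2u^2(u-2)^2 .
\end{gather*}

\begin{theorem}\label{T:list}
One of the following holds.
\begin{enumerate}
\item $h_J$ is $H_1$, $H_2$, $H_4$ or $H_5$.
\item $h_J=H_3$, and either $\{h_D,h_P\}=\{(u+1)^3(u-1),\,(u+1)\rho\}$ or
$h_D=(u+1)^3$.
\item $h_D=(u+1)^2(u-1)$ and $n_2\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that outside case (3) the pair $h_D,h_P$ appears in
Table~\ref{Table:four} or Table~\ref{Table:three}. Each row of these tables either
falls under (1) or (2), or names a factor $h_A$ of $h_J$ for which the bound from
Lemma~\ref{L:glue} contradicts Lemma~\ref{L:min}.

Write the conductor of the cover as $2\Delta$. An odd number of rational points
ramify. So if $D$ has genus $4$ then $\Delta$ is a rational point, and if $D$ has
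genus $3$ then $\Delta$ is $Q+Q'+Q''$, $Q+R$ or $3Q$, where $R$ is a place of
degree $2$ and the other places are rational. By~\eqref{E:cong}, modulo $2$ we have
\begin{equation}\label{E:two}
h_P\equiv\begin{cases}
h_D&\text{if $D$ has genus $4$,}\\
h_D\,(u+1)^2&\text{if $\Delta=Q+Q'+Q''$ or $Q+R$,}\\
h_D\,u^2&\text{if $\Delta=3Q$.}
\end{cases}
\end{equation}
Let $i$ be the number of inert rational points of $D$. Then $n_2-i$ is nonnegative,
and it is odd exactly when $\Delta=Q+R$.

Call a polynomial \emph{connected} if it satisfies (N) and Lemma~\ref{L:glue} does
not force $\chi=1$ for any nontrivial factorization. Since a Jacobian is
indecomposable, $h_D$ is connected. Connected polynomials of degree at most $4$
with $p_1<0$ are easy to list. If $u+2$ is not a factor there are at least $-p_1$
extremal factors; and if the polynomial is $(u+2)^kg$ with $k>0$ and $g$ nonconstant
and prime to $u+2$, then $g(-2)$ is not squarefree.

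\begin{table}[ht]
\caption{Quotients of genus $4$. The two factors are $h_D$ and $h_P$, in some
order. The last column is an upper bound for $\chi(A)$.}
\label{Table:four}
\centering\footnotesize
\begin{tabular}{rlllc}
\toprule
No.&First factor&Second factor&$h_A$&Bound\\
\midrule
1&$(u+1)^3(u-1)$&$(u^2-3)^2$&($h_J=H_1$)\\
2&&$u^4-6u^2-2u+5$&$(u+1)^3$&4\\
3&&$(u+1)\rho$&($h_J=H_3$)\\
4&$(u+1)^2(u^2-3)$&$u^4-4u^2+1$&$(u+1)^2$&4\\
5&&$(u^2-1)(u^2-3)$&($h_J=H_1$)\\
6&&$(u+1)(u^3-u^2-3u+1)$&$(u+1)^3$&4\\
7&&$(u+1)^2(u^2-2u-1)$&$(u+1)^4$&4\\
8&$f_2^2$&$u^4-5u^2+5$&$f_2^2$&4\\
9&&$u^4-5u^2-2u+1$&$f_2^2$&4\\
10&&$f_2\cdot(u^2-u-3)$&$f_2^3$&4\\
11&$(u+2)(u+1)^2(u-2)$&$u^2(u^2-3)$&$(u+1)^2$&6\\
12&&$(u+2)u(u-1)^2$&$(u+2)^2$&6\\
13&&$(u+1)^2u(u-2)$&$u$&2\\
14&$(u+2)^2(u-1)^2$&$u^2(u^2-3)$&$(u+2)^2$&6\\
15&&$(u+2)u(u-1)^2$&$u$&1\\
16&&$(u+1)^2u(u-2)$&$(u+2)^2$&6\\
17&&$u^2(u^2-1)$&$(u+2)^2$&6\\
\midrule
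18&$(u+2)^2(u+1)(u-2)$&$(u+1)u^2(u-2)$&($h_J=H_5$)\\
19&&$u^3(u-1)$&$(u+2)^2$&4\\
\midrule
20&$(u+1)(u^3-3u+1)$&$(u+1)(u^3-3u+1)$&($h_J=H_4$)\\
21&$(u+1)u(u^2-3)$&$(u+1)u(u^2-3)$&$(u+1)^2$&4\\
22&$(u+2)(u+1)(u-1)^2$&$(u+1)u(u^2-3)$&$u$&3\\
23&&$(u+1)^3(u-2)$&($h_J=H_2$)\\
24&&$(u+2)(u+1)(u-1)^2$&$(u+1)^2$&4\\
\bottomrule
\end{tabular}
\end{table}

\smallskip
\emph{Quotients of genus $4$.}
Here $J_D[2]=P[2]$, so the polarization on $P$ is twice a principal one. This
principal polarization is indecomposable, since otherwise $J$ would contain an
elliptic curve with $\chi=2$ or a surface with $\chi=4$. So $h_P$ is connected too.
The curve $D$ has $12+i$ points, so $p_1(h_D)=1-i$ and $p_1(h_P)=i-3$.

If $i$ is odd then $n_2\in\{1,3\}$, and one factor has $p_1=-2$ and $p_2\le16$. The
connected quartics of this kind are the five first factors in rows 1--17, together
with $(u+2)u^3$ and $(u+2)^2u(u-2)$. The other factor has $p_1=0$ and
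$\Omega=8-3c_1$, and we read it from Table~\ref{Table:quartics} using
\eqref{E:sums}, \eqref{E:two} and (N). This gives rows 1--17; the two extra
quartics have no partner.

If $i=0$ then $p_1(h_P)=-3$, and the only connected possibility is
$(u+2)^2(u+1)(u-2)$. Then $p_2(h_D)$ is $5$ or $1$, and we get rows 18 and 19.

If $i=2$ then $n_2=2$, both factors have $p_1=-1$, and their values of $p_2$ add up
to $14$. The connected quartics with $p_1=-1$ and $p_2\le7$ are
\[
(u+1)(u^3-3u+1),\quad (u+1)u(u^2-3),\quad (u+1)^3(u-2),\quad (u+2)(u+1)(u-1)^2 .
\]
All four have $p_2=7$, so both factors are on this list. The values of $\Omega$ are
$7$, $10$, $16$ and $4$, and the conditions $\Omega(h_J)\le20$ and~\eqref{E:two}
leave rows 20--24.

\begin{table}[ht]
\caption{Quotients of genus $3$, with $n_2\ge2$ in rows 35--37. The last column is
an upper bound for $\chi(A)$.}
\label{Table:three}
\centering\footnotesize
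\begin{tabular}{rlllc}
\toprule
No.&$h_D$&$h_P$&$h_A$&Bound\\
\midrule
25&$(u+1)^3$&$(u-1)(u^2-3)^2$&($h_J=H_1$)\\
26&&$(u+1)(u-1)\rho$&($h_J=H_3$)\\
27&&$(u+2)(u+1)(u-1)^2(u-2)$&($h_J=H_2$)\\
\midrule
28&$(u+2)u^2$&$(u+1)^2(u^3-2u^2-4u+4)$&$(u+1)^2$&5\\
29&&$(u+1)^2u(u^2-2u-4)$&$(u+1)^2$&1\\
30&&$(u+2)u(u^3-2u^2-3u+2)$&the cubic&4\\
31&&$(u+2)(u+1)^2(u-2)^2$&($h_J=H_5$)\\
32&&$(u+2)^2(u-1)^2(u-2)$&$(u-1)^2$&3\\
\midrule
33&$f_3$&$f_3\cdot(u^2-3)$&$f_3^2$&1\\
34&&$(u+1)^2(u^3-u^2-4u+c)$, \ $c=\pm1,3$&$(u+1)^2$&5\\
35&$(u+1)^2(u-1)$&$(u+2)(u+1)^2(u-1)(u-2)$&($h_J=H_2$)\\
36&&$(u+2)u(u-1)(u^2-3)$&$u$&3\\
37&&$(u+2)^2(u-1)^3$&$(u+1)^2$&4\\
38&$(u+1)(u^2-3)$&$(u+1)^2u(u^2-u-4)$&$(u+1)^3$&4\\
39&&$(u+1)\cdot(\text{second factor of rows 4--7})$&as in rows 4--7\\
40&&$(u+1)u^2(u^2-3)$&$(u+1)^2$&4\\
41&&$(u+2)(u+1)u(u-1)^2$&$u$&3\\
42&&$(u+2)^2(u-1)^3$&$(u+2)^2$&3\\
43&$(u+2)(u+1)(u-2)$&$(u+1)(u^2-2)^2$&$(u+1)^2$&3\\
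44&&$(u+1)u^2(u^2-3)$&$(u+1)^2$&6\\
45&&$(u+1)^3u(u-2)$&$u$&2\\
46&&$(u+2)(u+1)u^2(u-2)$&($h_J=H_5$)\\
47&&$(u+2)(u+1)u(u-1)^2$&$(u+2)^2$&6\\
48&&$(u+2)u^3(u-1)$&$(u+2)^2$&4\\
\bottomrule
\end{tabular}
\end{table}

\smallskip
\emph{Quotients of genus $3$.}
Now $D$ has $12+i$ or $13+i$ points, so $-5\le p_1(h_D)\le-1$. The connected cubics
in this range are the six in Table~\ref{Table:three} and $(u+2)^2(u-2)$. The last
would give $D$ fewer points over $\BF_{16}$ than over $\BF_4$.

Suppose $h_D=(u+1)^3$, so that $D$ has $14$ points. Then $i\ge1$ and
$\Omega(h_D)=12$, so $n_2\in\{1,2\}$. With $v=u+1$, conditions \eqref{E:sums}
and~\eqref{E:two} give
\[
h_P=v^5-6v^4+(7+n_2)v^3+c_2v^2+c_1v+c_0,
\]
with all $c_j$ even and $c_2\ge4$. The kernel of $v$ on $P$ contains $J_D[2]$, which
has order $8^2$, so $8\mid c_0$. If $c_0=0\ne c_1$, we divide $P$ by the elliptic
curve killed by $v$ and find in the same way that $4\mid c_1$; moreover $|c_1|\ge5$
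by Lemmas~\ref{L:glue} and~\ref{L:min}. Rolle's theorem, with the condition that
all roots satisfy $v\ge-1$, leaves
\[
(n_2,c_2,c_1,c_0)=(1,8,-12,-8),\quad(1,4,-8,0),\quad(2,4,-12,0).
\]
These are rows 25--27.

Suppose $h_D=(u+2)u^2$, so that $D$ has $13$ points. Then
\[
h_P=u^5+(n_2-7)u^3+c_2u^2+c_1u+c_0,
\]
with all $c_j$ even and $4n_2-10\le c_2\le2$, and (N) shows that $4$ divides $c_1$
and $c_0$. If all roots exceed $-2$, Rolle's theorem leaves
\[
(n_2,c_2,c_1,c_0)=(0,-6,4,4),\quad(0,-10,-4,0),\quad(1,-2,8,4).
\]
The first two are rows 28 and 29, and the third violates (N). Otherwise
$h_P=(u+2)g$, where $g=u^4-2u^3+(n_2-3)u^2+b_1u+b_0$ with $b_1$ and $b_0$ even. We
have $g(-2)\le(5/2)^4$, and $4g(-2)$ is divisible by a square that is at least $49$.
So $g(-2)\in\{0,16,32,36\}$, and the solutions allowed by~\eqref{E:sums} have $n_2=0$
and $(b_1,b_0)=(2,0)$, $(4,4)$ or $(8,-4)$. These are rows 30--32.

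In the four remaining cases $D$ has $12$ points and $p_1(h_P)=-1$, so $h_P$ is
divisible by $u+2$ or by an extremal polynomial. An extremal polynomial of degree
$2$ to $5$ has no root modulo $2$, so by~\eqref{E:two} it can only be $f_3$, with
$h_D=f_3$. Thus $h_P$ is $f_3\cdot(u^2-c)$, or $(u+1)g$, or $(u+2)g$, with $g$ in
Table~\ref{Table:quartics}. (When $h_D=(u+1)^2(u-1)$ we may assume $n_2\ge2$.) If
$-2$ is a simple root of $h_J$, then by Lemmas~\ref{L:glue} and~\ref{L:min} the value
of $h_J/(u+2)$ at $-2$ is divisible by a square that is at least $9$. This condition,
with \eqref{E:sums}, \eqref{E:two} and (N), leaves only pairs listed in rows 33--48.
\end{proof}

\section{Eliminating involutions}\label{S:inv}

In this section we treat the cases left by Theorem~\ref{T:list}.

\begin{theorem}\label{T:inv}
The curve $C$ has no involution.
\end{theorem}

This follows from the three lemmas below, in which we keep the hypotheses and
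notation of Section~\ref{S:list}.

Let $E$ be the curve $y^2+xy=x^3+1$, the only elliptic curve with $h_E=u+1$. Its
Frobenius generates the principal ideal domain $\BZ[(1+\sqrt{-7})/2]$. We use
Serre's dictionary (see~\cite[\S3.4]{HoweSurvey} and~\cite[\S4]{HL12}): a polarized
variety $A$ isogenous to $E^m$ is isomorphic to $E^m$, and $\Hom(E,A)$ is a Hermitian
lattice of rank $m$ and determinant $\chi(A)$. If $A$ lies in the Jacobian of a
curve, a vector of norm $n$ gives a map of degree $n$ from the curve to $E$. When
$m=2$, the Hermite constant $\gamma_4=\sqrt2$ gives a nonzero vector of norm at most
$\sqrt{7\chi(A)/2}$.

\begin{lemma}
We have $h_J\ne H_1,H_2$, and case \textup{(2)} of Theorem~\textup{\ref{T:list}}
does not occur.
\end{lemma}

\begin{proof}
For $H_1$, take $h_A=(u^2-3)^2$ and let $B$ be the complement. Then $A\cap B$ is
killed by $u^2-1$, which is $2$ on $A$. By Lemma~\ref{L:inv} we have $A[2]=B[2]$. The
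latter contains $E^3[2]$, which has order $64$ and is killed by $u+1$. But $u+1$ has
degree $16$ on $A$.

For $H_2$, take $h_A=(u+2)(u-1)^2$. The group scheme $A\cap B$ has $2$-power order,
so it is a product $K_0\times K_1$ with $u$ nilpotent on $K_0$ and invertible on
$K_1$. On $K_1$ we have $u=1$ and $u=-1$, so $2K_1=0$. On $K_0$ the maps $u\pm1$ are
invertible, so $K_0$ lies in the elliptic curves with polynomials $u+2$ and $u-2$.
The map $\beta$ from the proof of Lemma~\ref{L:glue} kills the first curve and has
degree $4$ on the second, so $K_0$ has order at most $4$. These curves are
supersingular, so $2K_0=0$. Now Lemma~\ref{L:inv} makes $A$ the Jacobian of a curve
with at least $12$ points, whereas $h_A$ gives $11$.

For $H_3$, the subvariety $A\cong E^4$ has $\chi(A)\mid8$. It is the sum of the
orthogonal subvarieties $A_1\cong E^3$ and $A_2\cong E$ that lie in $J_D$ and $P$, in
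some order. We have $A_1\cap A_2\subseteq A_2[2]$ and
\[
\chi(A)=\chi(A_1)\chi(A_2)/\#(A_1\cap A_2).
\]
If $D$ has genus $4$, then $A_1$ lies in an indecomposable principally polarized
fourfold whose polarization is doubled in $J$. So $\chi(A_1)\ge16$ and
$\chi(A)\ge16\cdot3/4$, a contradiction.

If $A_1=J_D$ then $\chi(A_1)=8$, which forces $\chi(A_2)=4$ and $A_2[2]\subset J_D$.
Let $y\colon E\to A_2$ be an isomorphism. As $E[2]\cong\mu_2\times\BZ/2\BZ$, there is
a vector $w$ in the unimodular lattice $\Lambda=\Hom(E,J_D)$ that agrees with $y$ on
$E[2]$. Then $(y-w)/2\in\Hom(E,J)$ has norm $1+|w|^2/2$, where $|w|^2$ is the norm in
$\Lambda$. So $|w|^2$ is even. Of the $49$ classes in $\Lambda/2\Lambda$ that embed
$E[2]$, exactly $21$ have even norm. There is only one indecomposable unimodular
lattice of rank $3$~\cite{Hoffmann}, that of the Klein quartic, and it has minimum
$2$ and $21$ pairs of minimal vectors~\cite{Elkies}. These are primitive and distinct
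modulo $2$, so they represent all $21$ classes. We may therefore take $|w|^2=2$, and
we obtain a map $C\to E$ of degree $2$. This contradicts Lemma~\ref{L:min}.
\end{proof}

\begin{lemma}
We have $h_J\ne H_4,H_5$.
\end{lemma}

\begin{proof}
In both cases $J$ contains a surface $A\cong E^2$ whose polarization has kernel
killed by $3$. Since $\chi(A)\ge7$, the Hermitian form is $3$ times a unimodular one,
and the latter has an orthonormal basis by the bound above. We get maps
$\pi_1,\pi_2\colon C\to E$ of degree $3$ with $\pi_{2*}\pi_1^*=0$. They map $C$
birationally onto a curve $C'\subset E\times E$ of arithmetic genus $10$.

We identify $E(\BF_4)$ with $\BZ/8\BZ$, so that the points $1,\dots,7$ are
\[
(\omega,0),\ (1,0),\ (\omega^2,\omega^2),\ (0,1),\ (\omega^2,0),\ (1,1),\ (\omega,\omega).
\]
There is a unique way to translate the $\pi_j$ so that $C'$ is cut out by a bilinear
form $M$ on $\BP^2\times\BP^2$. The involution $\sigma$ permutes the maps $\pm\pi_j$,
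and fixes none because their degree is odd. After changing the sign of $\pi_2$ if
necessary, $\sigma$ either negates both maps or swaps them. Note that $C'$ meets each
curve $\{(a,b):a+b=c\}$ in at most $6$ points.

Each $\pi_j$ has seven rational fibers with three rational points and one with two.
Let $Q_j$ be the ramified point in the latter fiber, and put $s=\pi_2(Q_1)$. For
$a\in E(\BF_4)$, call the line section $\ell_a=\pi_{2*}\pi_1^*(a)$ a \emph{row}. A row
is supported on rational points, so it is one of the seven trisecants
\[
017,\quad 026,\quad 035,\quad 125,\quad 134,\quad 367,\quad 457
\]
or a tangent $T_c=2[c]+[-2c]$. The row of $Q_1$ is $T_s$. Any other tangent row gives
two points of $C$ with the same image in $C'$, so the number $k$ of other tangent rows
is at most $10-8=2$. The sum of the rows is $3\sum_b[b]+[s]-[\pi_2(Q_2)]$. Adding in the
group $E$ gives $\pi_2(Q_2)=s+4$.

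The rank of $M$ is at least $2$, because $C'$ is irreducible. Suppose it is $2$. Then
the rows lie in a pencil whose center is not on $E$, so distinct rows are disjoint. The
multiplicities in their sum force $s=4$, with $T_4$ occurring twice and $125$ and $367$
three times each. The same holds with $\pi_1$ and $\pi_2$ interchanged. So $M$ gives an
automorphism of this pencil that fixes $T_4$ and permutes $125$ and $367$. It is
therefore induced by $\pm1$, and $C'$ contains the graph of $\pm1$, which is absurd.

So $M$ has rank $3$ and the rows are distinct. Let $\mathcal T$ be the sum of the $k$
other tangent rows, and $\mathcal S$ the sum of the $k$ trisecants that are not rows.
Then
\[
\mathcal T-\mathcal S=[2]+[4]+[6]-[s]-[s+4]-[-2s].
\]
Odd points have even multiplicity in $\mathcal T$. So if $s$ is even, then $\mathcal S$
is empty or is $026$. This excludes $s=0$ and $s=4$, where $[0]$ has coefficient $-2$ on
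the right, and it gives $k=0$ when $s=\pm2$. If $\sigma$ negated both maps it would fix
$Q_1$, and we would have $s=-s$. Hence $\sigma$ swaps the maps. It follows that $M$ is
symmetric, that $b\in\ell_a$ if and only if $a\in\ell_b$, and that $\ell_{s+4}=T_s$.
Using negation and conjugation over $\BF_2$, we may assume that $s$ is $1$ or $2$.

If $s=2$, symmetry gives in turn $\ell_6=T_2$, $\ell_2=026$, $\ell_4=367$ and
$\ell_0=125$. These force $M$ to be a multiple of $xz'+yy'+zx'$. But this form vanishes
at all eight points $(a,2-a)$, a contradiction.

If $s=1$, the solutions of the equation above are
\[
(\mathcal S,\mathcal T)=(125,\,T_2),\qquad (035+134,\,T_4+T_3),\qquad
(017+457,\,T_4+T_7).
\]
Since $Q_1\ne Q_2$, the rational singular points of $C'$ are exactly the $k$ points given
by the tangents in $\mathcal T$, and they are permuted by $\sigma$.

In the first case the only rational singular point is $(2,2)$, so $\ell_2=T_2$. It lowers
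the genus by $2$, since nonrational singular points come at least in pairs. So it is not
an ordinary node, which in characteristic $2$ means that the quadratic part of its local
equation has no mixed term. Now $M(a,a)$ is the square of a linear form, and it follows
that this form is tangent to $E$ at $2$. So it vanishes at $4$, and $4\in\ell_4$. Also
$2\in\ell_4$ by symmetry, so $\ell_4=T_2=\ell_2$, a contradiction.

In the second case $\{\ell_3,\ell_4\}=\{T_3,T_4\}$, and $\ell_5=T_1$ gives
$\{\ell_1,\ell_6\}=\{125,457\}$. Since $\ell_4$ contains $0$ or $2$, one of
$\ell_0,\ell_2$ contains $4$. But the remaining rows are $017$, $026$ and $367$.

In the third case $\{\ell_4,\ell_7\}=\{T_4,T_7\}$ and $\{\ell_1,\ell_6\}=\{035,125\}$.
Each of $\ell_0,\ell_2$ contains $4$ or $7$, so $\ell_3=026$. Symmetry then gives
$\ell_6=035$, $\ell_1=125$, $\ell_0=367$, $\ell_2=134$, $\ell_7=T_4$ and $\ell_4=T_7$. So
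$C'$ contains all eight points $(a,3-a)$, a final contradiction.
\end{proof}

\begin{lemma}
Case \textup{(3)} of Theorem~\textup{\ref{T:list}} does not occur.
\end{lemma}

\begin{proof}
We first find $D$. It has $12$ points, so it is a plane quartic. The lattice
$\Hom(E,J_D)$ has rank $2$, determinant $2$ and minimum $2$, so it has a basis of two
vectors of norm $2$ whose inner product has absolute value $\sqrt2$. These give
involutions $s_1,s_2$ of $D$ that generate a dihedral group of order $8$. The quotient by
its central involution $\tau$ is an elliptic curve with $6$ points, so $\tau$ fixes no
rational point of $D$.

Involutions of the plane are elations, and two of them commute exactly when they share an
axis or a center. So we may assume that $s_1$ shares its axis, but not its center, with
$\tau$. Choose affine coordinates $X,Y$ in which $s_1$ and $s_1\tau$ are the translations
by $(1,0)$ and $(0,1)$. Then the equation of $D$ is quadratic in $\xi=X^2+X$ and
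$\eta=Y^2+Y$. The rational points of $D$ fill three of the four orbits on $\BF_4^2$, and
we may assume that $\xi=\eta=1$ is the missing one. The equation becomes
$c(\xi^2+\xi)+c'(\eta^2+\eta)=\xi\eta$. Here $c=c'$ because $s_2$ swaps $\xi$ and $\eta$,
and $c\notin\BF_2$ because there is no rational point at infinity. Up to conjugation over
$\BF_2$, then, $D$ is
\[
(X+Y)^4+(X+Y)=\omega\,\xi\eta .
\]
Its tangent lines have slope $(1+\omega\eta)/(1+\omega\xi)$. It has five places of degree
$2$. One is a place $R_\infty$, with $2R_\infty$ cut out by the line at infinity. The
others lie one on each of the four \emph{special} lines $X=\omega$, $X=\omega^2$,
$Y=\omega$ and $Y=\omega^2$. Every other line meets $D$ only in rational points.

All unramified rational points of $D$ split in $C$, and since $n_2\le1$ all unramified
places of degree $2$ are inert. Write $C$ as $y^2+y=f$. By Artin--Schreier reciprocity
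\cite[Chapter~XIV, \S5]{SerreLF}, if $\ell$ is a unit along $\Delta$, then the number of
inert places in $\divisor\ell$, counted with multiplicity, is congruent modulo $2$ to
$\sum_{\mathfrak p\in\Delta}\Phi_{\mathfrak p}(\ell)$. Here
$\Phi_{\mathfrak p}(\ell)=\Tr\res_{\mathfrak p}(f\,d\ell/\ell)$, with $\Tr$ the absolute
trace. So when $R_\infty$ is unramified, a line $\ell$ that avoids $\Delta$ satisfies
\begin{equation}\label{E:rec}
\textstyle\sum_{\mathfrak p\in\Delta}\Phi_{\mathfrak p}(\ell)=1
\quad\Longleftrightarrow\quad\text{$\ell$ is special.}
\end{equation}

Suppose $n_2=1$, so that $\Delta=Q+R$ and locally we may take $f$ to have simple poles.
Then $\Phi_Q(\ell)$ depends only on where $\ell$ meets the tangent line $T$ at $Q$, and it
takes each value on two of the four points of $T\setminus\{Q\}$. If $R=R_\infty$, then
$\Phi_R$ vanishes on quotients of parallel lines. Three parallel lines that avoid $Q$,
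with nonzero finite slope different from that of $T$, would then give the same value of
$\Phi_Q$. This is impossible, so we may assume that $R$ lies on $X=\omega$.

The tangents at the two points of $R$ are horizontal, so $\Phi_R$ vanishes on the
horizontal pencil, which includes the line at infinity. Applying~\eqref{E:rec} to this
pencil, we see that $Y(Q)\in\BF_2$, and that $\Phi_Q=1$ exactly at the points of $T$ with
$Y\in\{\omega,\omega^2\}$. We may assume $Q=(X_0,0)$. Let $O=(\omega,0)$ if
$X_0\ne\omega$, and $O=(\omega,\omega)$ otherwise. On nonvertical lines through $O$ the
function $\Phi_R$ is additive in the slope, so it sums to $0$ over the three with nonzero
slope. By~\eqref{E:rec} the same holds for $\Phi_Q$. Hence $\Phi_Q$ vanishes on the fourth
line through $O$ that avoids $Q$. This line is $X=\omega$ if $X_0\ne\omega$, and
$Y=\omega$ otherwise. In every case it meets $T$ at a point with
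$Y\in\{\omega,\omega^2\}$, a contradiction.

Suppose $n_2=0$, so that $\Delta=3Q$. Take affine coordinates $t,v$ centered at $Q$, with
$v=0$ the tangent line. We may take the polar part of $f$ to be
$a_5t^{-5}+a_3t^{-3}+a_1t^{-1}$ with $a_5\ne0$. The $16$ lines avoiding $Q$ are
$\ell=1+\lambda t+\mu v$. Since $v=O(t^2)$, for fixed $\lambda$ the function
$\Phi_Q(\ell)$ is $\BF_2$-affine in $\mu$. So an even number of these lines are special.
This forces $Q\in\BF_2^2$, and we may assume $Q=(0,0)$, $t=X$ and $v=X+Y$. Then
$v=\omega t^2+\omega^2t^3+O(t^6)$, and with $m=\omega\mu$ we compute
\[
\Phi_Q(\ell)=\Tr\bigl(a_1\lambda+a_3(\lambda^3+\lambda m+\omega m)
+a_5(\lambda^5+\lambda^3m+\lambda m^2+\omega\lambda^2m+\omega m^2)\bigr).
\]
No line with $\lambda=0$ is special, so $a_3=\omega a_5^2$. No line with $\lambda=1$ is
special, so $a_5^2=a_5$. Thus $a_3=\omega$. But two of the four lines with $m=0$ are
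special, and summing over these four lines gives $\Tr a_3=0$, a contradiction.
\end{proof}

\section{Determining the maximum}\label{S:end}

In this section we pass to geometric automorphisms.

\begin{proof}[Proof of Theorem~\textup{\ref{T:intro}}]
By \cite[Theorem~1.1]{Howe}, a genus-$8$ curve over $\BF_4$ has at most $23$ points.
Suppose $C$ has $23$ points and that its group $G$ of automorphisms over
$\overline{\BF}_4$ is nontrivial. Theorems~\ref{T:odd} and~\ref{T:inv} show that
Frobenius fixes only the identity of $G$. So the map $\gamma\mapsto\gamma^{-1}F(\gamma)$
is injective on $G$, and is a bijection on every Frobenius-stable subgroup.

If $Q$ and $\gamma Q$ are both rational, then $\gamma^{-1}F(\gamma)$ lies in the
stabilizer of $Q$, and therefore so does $\gamma$. Thus $C(\BF_4)$ injects into the set of
rational points of $C/G$. But $C/G$ has genus at most $4$, so by the Weil bound it has at
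most $21$ points. This proves the upper bound.

Howe's curve \cite[Theorem~3.1]{Howe}, given by
\[
y^2+(x^3+x+1)y=x^6+x^5+x^4+x^2,\qquad z^3=(x+1)y+x^2,
\]
has genus $8$, has $22$ rational points, and has the automorphism $z\mapsto\omega z$. So
the bound is attained.
\end{proof}

\end{document}
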